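\documentclass[10pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bPhi}{\bar{\Phi}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Var}{Var}

\title[False discovery control for pairwise comparisons]{A short proof of asymptotic false discovery control for pairwise comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu, Leung and Shao proved that the Benjamini-Hochberg procedure, applied to all pairwise comparisons among a growing number of groups, asymptotically controls the directional false discovery rate and proportion. We give a short proof of their theorem under the same assumptions. Instead of approximating the marginal and joint tails of the dependent t-statistics, we couple each of the independent group means with a normal variable. What remains is a variance calculation for normal variables. Apart from standard facts about the normal law and Brownian motion, the proof uses only Skorokhod's embedding and the Marcinkiewicz-Zygmund inequality. In an appendix, the same coupling is used to show that the theorem's condition on the signal size can be deleted.
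\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider $m$ independent samples, the $i$th of which consists of i.i.d.\ observations $X_{1i},\dots,X_{n_ii}$ with mean $\mu_i$ and variance $\sigma_i^2>0$. Comparing every two groups amounts to testing the $q:=m(m-1)/2$ hypotheses
\[
H_{ij}:\ \mu_i=\mu_j,\qquad 1\le i<j\le m.
\]
With $\bar X_i$ and $\hat\sigma_i^2$ denoting the sample mean and the unbiased sample variance of group $i$, the usual statistics and two-sided p-values are
\begin{equation}\label{pvalues}
T_{ij}=\frac{\bar X_i-\bar X_j}{\sqrt{\hat\sigma_i^2/n_i+\hat\sigma_j^2/n_j}},
\qquad
p_{|ij|}=2\min\{F_{ij}(T_{ij}),\,1-F_{ij}(T_{ij})\},
\end{equation}
where $F_{ij}$ is a reference distribution function, such as the standard normal or a Student's t.

In the spirit of \citet{Tukey}, each rejection comes with a declaration of which mean is larger. A \emph{directional error} is a declaration ``$\mu_i>\mu_j$'' made when in fact $\mu_i\le\mu_j$. The \emph{directional false discovery proportion} (dFDP) is the number of directional errors divided by the number of rejections, with $0/0:=0$. Its expectation is the \emph{directional false discovery rate} (dFDR); see \citet{BY2005}.

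Simulations have long supported the procedure of \citet{BH}, or BH, for this problem \citep{WJT}. However, the $T_{ij}$ are not positively dependent in the sense required by \citet{BY2001}; see \citet{Yekutieli}. Nor can one appeal to joint normality alone, since BH can exceed its nominal level for correlated two-sided normal tests \citep{Dobriban,Lei}. Taking the empirical-process approach of \citet{STS} and \citet{GW}, \citet{LLS} proved that BH does control the dFDR and the dFDP for pairwise comparisons as $m\to\infty$, without assuming normality, equal variances or equal sample sizes.

Theirs is the only proof of this theorem that we know of. It estimates the first two moments of the number of centered t-statistics that exceed a threshold. The marginal tails are handled by the Cram\'er-type moderate deviation theorem of \citet{CSZ}. The joint tails require a truncation, the multivariate normal approximation of \citet{Zaitsev} and the bivariate tail asymptotics of \citet{Berman}. A further argument with random thresholds accounts for the reference distributions $F_{ij}$.

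All of these become unnecessary if the normal approximation is made \emph{before} the pairs are formed. The $q$ statistics are built from only $m$ independent samples, so $m$ separate one-dimensional couplings approximate all of them simultaneously by exactly normal variables. Marginal tails are then known exactly, and a joint tail is bounded by the tail of a sum. We construct the couplings by the embedding of \citet{Skorokhod}, a use of it that goes back to \citet{Strassen}. Two ideas are retained from \citet{LLS}. One is that a single large difference of means forces order $m$ others. The other is to apply Chebyshev's inequality on a grid of thresholds, as in \citet{LS}, using the independence of disjoint pairs.

\subsection{Organization and notation}
Section~\ref{sec:main} states the theorem and deduces it from a coupling lemma and a uniform law of large numbers. These are proved in Sections~\ref{sec:ULLN} and~\ref{sec:coupling}, and Section~\ref{sec:discussion} contains some remarks. Appendix~\ref{app:signal}, on which the main proof does not depend, removes the signal condition. Appendix~\ref{app:technical} states the two classical results that we cite.

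Let $n:=\max_i n_i$. The number of groups and all distributions may depend on $n$, and limits are taken as $m,n\to\infty$. ``With high probability'' means with probability tending to $1$. Constants implied by $O(\cdot)$ and $\lesssim$ do not depend on $m$, $n$, the group indices or the threshold $t$. Throughout,
\[
\delta:=1/\log m .
\]
The standard normal density and upper tail are $\phi$ and $\bPhi$. We use the familiar bounds
\begin{equation}\label{mills}
\frac{\phi(t)}{1+t}\le\bPhi(t)\le\min\Bigl\{e^{-t^2/2},\frac{\phi(t)}{t}\Bigr\},\qquad t\ge0.
\end{equation}
The upper bound gives $\bPhi(\sqrt{2\log m})=o(1/m)$. The lower bound says that $(-\log\bPhi)'(t)\le1+t$, so a shift by $\delta$ has a negligible effect on the tail:
\begin{equation}\label{shift}
\frac{\bPhi(u)}{\bPhi(t)}\longrightarrow1\quad\text{uniformly in }u,t\in[0,2\sqrt{\log m}]\text{ with }|u-t|\le\delta.
\end{equation}

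\section{Main results}\label{sec:main}

The procedure, the assumptions and the theorem below are those of \citet{LLS}. Fix $0<\alpha<1$.

\begin{definition}[Level-$\alpha$ BH with sign declaration]\label{def:BH}
Let $p_{(1)}\le\dots\le p_{(q)}$ be the ordered p-values from \eqref{pvalues}, and let $\hat k$ be the largest $k$ with $p_{(k)}\le k\alpha/q$. If there is no such $k$, set $\hat k=0$ and reject nothing. Otherwise reject each $H_{ij}$ with $p_{|ij|}\le p_{(\hat k)}$, and declare that $\mu_i-\mu_j$ has the sign of $T_{ij}$.
\end{definition}

\begin{assumption}[Approximate balance and homogeneity]\label{A1}
For constants $0<c_L\le1\le c_U$, all the ratios $\sigma_i^2/\sigma_j^2$ and $n_i/n_j$ lie in $[c_L,c_U]$.
\end{assumption}

\begin{assumption}[Asymptotic regime and moments]\label{A2}
For constants $r,C,\nu,K>0$, we have $m\le Cn^r$ and $\bE|(X_{1i}-\mu_i)/\sigma_i|^{2+4r+\nu}\le K$ for every $i$.
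\end{assumption}

\begin{assumption}[Reference distributions]\label{A3}
Each distribution function $F_{ij}$ satisfies $F_{ij}(t)=1-F_{ij}(-t)$, and for some $c>0$,
\[
\max_{i<j}\ \sup_{0\le t\le2\sqrt{\log m}}\left|\frac{1-F_{ij}(t)}{\bPhi(t)}-1\right|=O(n^{-c}).
\]
\end{assumption}

\begin{theorem}[Asymptotic dFDR and dFDP control]\label{thm:main}
Let $q_0$ be the number of pairs $i<j$ with $\mu_i=\mu_j$. Suppose that Assumptions~\ref{A1} to~\ref{A3} hold and that
\begin{equation}\label{signal}
\max_{i<j}\frac{|\mu_i-\mu_j|}{\sqrt{\sigma_i^2/n_i+\sigma_j^2/n_j}}\ge8c_U^2\sqrt{\log m}.
\end{equation}
Then the procedure in Definition~\ref{def:BH} satisfies
\begin{equation}\label{FDR}
\limsup_{m,n}\frac{\mathrm{dFDR}}{\frac\alpha2\bigl(1+\frac{q_0}q\bigr)}\le1
\end{equation}
and, for every $\epsilon>0$,
\begin{equation}\label{FDP}
P\left(\mathrm{dFDP}<\frac\alpha2\Bigl(1+\frac{q_0}q\Bigr)+\epsilon\right)\longrightarrow1.
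\end{equation}
\end{theorem}

The proof compares the centered t-statistics with their normal counterparts. For $i\ne j$, put
\[
s_i=\frac{\sigma_i}{\sqrt{n_i}},\qquad
s_{ij}=\sqrt{s_i^2+s_j^2},\qquad
\hat s_{ij}=\sqrt{\frac{\hat\sigma_i^2}{n_i}+\frac{\hat\sigma_j^2}{n_j}},\qquad
a_{ij}=\frac{s_i}{s_{ij}}.
\]
Then $a_{ij}^2+a_{ji}^2=1$, and Assumption~\ref{A1} gives
\begin{equation}\label{rho}
s_i\le c_Us_j,\qquad a_{ij}^2\le\rho:=\frac{c_U^2}{1+c_U^2}<1.
\end{equation}
Given independent standard normal variables $G_1,\dots,G_m$, define
\[
\bar T_{ij}=T_{ij}-\frac{\mu_i-\mu_j}{\hat s_{ij}},\qquad G_{ij}=a_{ij}G_i-a_{ji}G_j.
\]
Each $G_{ij}$ is standard normal. The declaration ``$\mu_i>\mu_j$'' is an error precisely when the \emph{ordered} pair $(i,j)$ belongs to
\[
\cD:=\{(i,j): i\ne j,\ \mu_i\le\mu_j\},\qquad |\cD|=q+q_0.
\]
We will bound the number of errors by means of
\[
N(t):=\#\{(i,j)\in\cD: G_{ij}>t\}.
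\]

\begin{lemma}[Uniform weak law of large numbers]\label{lem:ULLN}
Under Assumption~\ref{A1},
\[
\sup_{0\le t\le\sqrt{2\log m}}\left|\frac{N(t)}{|\cD|\,\bPhi(t)}-1\right|\longrightarrow0\quad\text{in probability}.
\]
\end{lemma}

\begin{lemma}[Coupling]\label{lem:coupling}
Under Assumptions~\ref{A1} and~\ref{A2}, the data and $G_1,\dots,G_m$ can be constructed on one probability space so that, with high probability,
\begin{equation}\label{good}
|\bar T_{ij}-G_{ij}|\le\delta,\qquad
\Bigl|\frac{\hat s_{ij}}{s_{ij}}-1\Bigr|\le\delta,\qquad
|G_{ij}|\le2\sqrt{\log m}\qquad\text{for all }i\ne j.
\end{equation}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}
Since $\mathrm{dFDP}\le1$ and the denominator in \eqref{FDR} is at least $\alpha/2$, \eqref{FDR} follows from \eqref{FDP}. The latter concerns only the law of the data, so we may use the construction in Lemma~\ref{lem:coupling}. We take $m$ and $n$ large and work on the event \eqref{good}. By symmetry, $p_{|ij|}=2\{1-F_{ij}(|T_{ij}|)\}$.

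\smallskip
\emph{Step 1: $\hat k\ge m-1$.}
Label the groups so that the pair $(1,2)$ attains the maximum in \eqref{signal}. For each $j\ge3$ there is an $i\in\{1,2\}$ with $|\mu_i-\mu_j|\ge|\mu_1-\mu_2|/2$, and $s_{ij}\le c_Us_{12}$ by \eqref{rho}. Counting $(1,2)$ itself, we have $m-1$ pairs with $|\mu_i-\mu_j|/s_{ij}\ge4\sqrt{\log m}$. For each of them, \eqref{good} gives
\[
|T_{ij}|\ge\frac{4\sqrt{\log m}}{1+\delta}-2\sqrt{\log m}-\delta\ge\sqrt{2\log m}.
\]
By Assumption~\ref{A3}, $p_{(m-1)}\le3\bPhi(\sqrt{2\log m})\le2\alpha/m=(m-1)\alpha/q$, as required.

\smallskip
\emph{Step 2: counting the errors.}
Fix $\eta\in(0,1-\alpha)$ and define $\hat t$ by
\begin{equation}\label{that}
2(1-\eta)\bPhi(\hat t)=\hat k\alpha/q.
\end{equation}
As $m-1\le\hat k\le q$, we have $\alpha/m\le\bPhi(\hat t)\le\alpha/(2-2\eta)<1/2$, and hence $\delta\le\hat t\le\sqrt{2\log m}$. A pair with $|T_{ij}|\le\hat t$ is not rejected, because Assumption~\ref{A3} gives
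\[
p_{|ij|}\ge2\{1-F_{ij}(\hat t)\}>2(1-\eta)\bPhi(\hat t)=\hat k\alpha/q\ge p_{(\hat k)}.
\]
Each directional error therefore corresponds to its own ordered pair $(i,j)\in\cD$ with $T_{ij}>\hat t$. For this pair $\mu_i\le\mu_j$, so $G_{ij}\ge\bar T_{ij}-\delta\ge T_{ij}-\delta>\hat t-\delta$. There are at least $\hat k$ rejections, and thus
\begin{equation}\label{count}
\mathrm{dFDP}\le N(\hat t-\delta)/\hat k.
\end{equation}
By Lemma~\ref{lem:ULLN}, \eqref{shift} and \eqref{that}, it follows that with high probability
\[
\mathrm{dFDP}\le(1+\eta)\frac{(q+q_0)\bPhi(\hat t)}{\hat k}
=\frac{1+\eta}{1-\eta}\cdot\frac\alpha2\Bigl(1+\frac{q_0}q\Bigr).
\]
Taking $\eta$ small proves \eqref{FDP}. \qed

\section{Proof of the uniform law of large numbers}\label{sec:ULLN}

The mean of $N(t)$ is exactly $|\cD|\bPhi(t)$, so only its variance has to be estimated.

\subsection{Proof of Lemma~\ref{lem:ULLN}}
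Let $0\le t\le\sqrt{2\log m}$ and $(i,j)\in\cD$. If $(k,l)$ has no index in common with $(i,j)$, then $G_{kl}$ is independent of $G_{ij}$. There are at most $4m$ remaining pairs $(k,l)\ne(i,j)$. For these, the correlation of $G_{ij}$ and $G_{kl}$ is either $-1$ or, up to sign, a product of two of the coefficients $a$. By \eqref{rho} it is at most $\rho$. So $G_{ij}+G_{kl}$ is centered normal with variance at most $2(1+\rho)$, and
\[
P(G_{ij}>t,\ G_{kl}>t)\le P(G_{ij}+G_{kl}>2t)\le e^{-t^2/(1+\rho)}.
\]
Summing the covariances of the indicators gives
\[
\Var N(t)\le|\cD|\bigl\{\bPhi(t)+4me^{-t^2/(1+\rho)}\bigr\}.
\]
Put $\gamma=(1-\rho)/(1+\rho)\in(0,1)$. Using \eqref{mills}, $|\cD|\ge q$ and $e^{t^2/2}\le m$, we obtain
\[
\frac{\Var N(t)}{\{|\cD|\bPhi(t)\}^2}
\lesssim(1+t)^2\left(\frac{e^{t^2/2}}{m^2}+\frac{e^{\rho t^2/(1+\rho)}}{m}\right)
\lesssim m^{-\gamma}\log m.
\]

Now divide $[0,\sqrt{2\log m}]$ into $O((\log m)^{3/2})$ intervals of length at most $\delta$. By Chebyshev's inequality and a union bound, the probability that $N(t)/\{|\cD|\bPhi(t)\}$ differs from $1$ by more than $\epsilon$ at some endpoint is $O(\epsilon^{-2}m^{-\gamma}(\log m)^{5/2})\to0$. On each interval, $N$ lies between its values at the endpoints, while $\bPhi$ changes by a factor that tends to $1$ uniformly, by \eqref{shift}. The lemma follows. \qed

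\section{Proof of the coupling lemma}\label{sec:coupling}

Skorokhod's embedding writes a standardized group mean as a Brownian motion evaluated at a random time close to $1$. We take $G_i$ to be the value of that motion at time $1$. The random time and the sample second moment are both averages of i.i.d.\ variables with mean $1$, so a single estimate controls both.

\subsection{Proof of Lemma~\ref{lem:coupling}}
Let $\xi_{ki}=(X_{ki}-\mu_i)/\sigma_i$ and $b=1+2r+\nu/2$, so that $\bE|\xi_{ki}|^{2b}\le K$. Construct the $\xi_{ki}$ as in Lemma~\ref{lem:skorokhod}, independently for each group $i$, from a Brownian motion $B_i$ and times $\tau_{ki}$. The processes $W_i(u)=n_i^{-1/2}B_i(n_iu)$ are independent standard Brownian motions. Put
\[
G_i=W_i(1),\qquad
\theta_i=\frac1{n_i}\sum_{k=1}^{n_i}\tau_{ki},\qquad
Q_i=\frac1{n_i}\sum_{k=1}^{n_i}\xi_{ki}^2,\qquad
Z_i=\frac{\bar X_i-\mu_i}{s_i}=W_i(\theta_i).
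\]
Both $\tau_{ki}$ and $\xi_{ki}^2$ have mean $1$ and a uniformly bounded $b$th moment. Also $n_i\ge n/c_U$ and $\min(b-1,b/2)\ge r+\nu/4$. Lemma~\ref{lem:MZ}, Markov's inequality and $m\le Cn^r$ therefore give
\begin{equation}\label{averages}
P\Bigl(\max_i\max\{|\theta_i-1|,|Q_i-1|\}>\delta^6\Bigr)\lesssim m\,\delta^{-6b}\,n^{-r-\nu/4}\longrightarrow0.
\end{equation}
The reflection principle, applied forwards and backwards from time $1$, gives
\begin{equation}\label{reflection}
P\Bigl(\max_i\sup_{|u-1|\le\delta^6}|W_i(u)-W_i(1)|>\delta^2\Bigr)\le8m\bPhi(\log m)\longrightarrow0.
\end{equation}
Finally,
\begin{equation}\label{maximum}
P\Bigl(\max_i|G_i|>\sqrt{2\log m}\Bigr)\le2m\bPhi(\sqrt{2\log m})\longrightarrow0.
\end{equation}

Suppose that none of the events in \eqref{averages}--\eqref{maximum} occurs. Then $|G_{ij}|\le2\sqrt{\log m}$, because $a_{ij}+a_{ji}\le\sqrt2$. Moreover $|Z_i-G_i|\le\delta^2$, and so
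\[
\frac{\hat\sigma_i^2}{\sigma_i^2}=\frac{n_iQ_i-Z_i^2}{n_i-1}
=1+O\Bigl(\delta^6+\frac{\log m}n\Bigr)=1+O(\delta^2).
\]
Since $\hat s_{ij}^2/s_{ij}^2$ is a weighted average of two such ratios, $\hat s_{ij}/s_{ij}=1+O(\delta^2)$. Consequently
\[
\bar T_{ij}=\frac{s_{ij}}{\hat s_{ij}}(a_{ij}Z_i-a_{ji}Z_j)
=\{1+O(\delta^2)\}\{G_{ij}+O(\delta^2)\}=G_{ij}+O(\delta^{3/2}).
\]
This gives \eqref{good} for large $m$ and $n$, and completes the proof of Theorem~\ref{thm:main}. \qed

\section{Discussion}\label{sec:discussion}

The proof shows where the assumptions have room to spare. In Assumption~\ref{A3}, an error of $o(1)$ would do in place of $O(n^{-c})$.

The order of the moments matters only in \eqref{averages}, and $2+2r+\nu$ moments are enough there. Indeed, let $b=1+r+\nu/2$. If $b\le2$, the same proof applies, because $\min(b-1,b/2)=r+\nu/2$. If $b>2$, replace Lemma~\ref{lem:MZ} by the Fuk-Nagaev inequality \citep[Corollary 1.8]{Nagaev}, which in the notation of that lemma reads
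\[
P(|\bar Y|>y)\le C_b\,\ell^{1-b}y^{-b}\,\bE|Y_1|^b+2\exp(-c_b\,\ell y^2/\bE Y_1^2),\qquad y>0,
\]
with constants $C_b,c_b>0$. For $\ell=n_i$ and $y=\delta^6$ the right side is $o(1/m)$, so the probability in \eqref{averages} still tends to zero.

Condition \eqref{signal} serves only to keep $\hat t$ within the range of Lemma~\ref{lem:ULLN}. \citet{LLS} regard it as nearly necessary for dFDP control, by analogy with a result of \citet{LS} for independent p-values. Appendix~\ref{app:signal} shows that for pairwise comparisons it can be omitted, at the price of a longer argument than that of Section~\ref{sec:ULLN}. All of these results are asymptotic, and they do not address the question of exact control for fixed $m$ raised by \citet{BY2001}.

\appendix

\section{Removing the signal condition}\label{app:signal}

\begin{theorem}\label{thm:nosignal}
Under Assumptions~\ref{A1} to~\ref{A3}, \eqref{FDR} and \eqref{FDP} hold for arbitrary means $\mu_1,\dots,\mu_m$.
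\end{theorem}

In particular, if all the means are equal, the probability that BH rejects anything tends to zero. The reason is that the upper bound in Lemma~\ref{lem:ULLN} extends to all thresholds.

\begin{lemma}\label{lem:allt}
Under Assumption~\ref{A1}, for every $\epsilon>0$, with high probability
\[
N(t)\le(1+\epsilon)(1+3\epsilon)\,|\cD|\,\bPhi(t)\quad\text{for all }t\in\mathbb R.
\]
\end{lemma}

\begin{proof}
Let $x=(2\log m-\frac34\log\log m)^{1/2}$, so that $e^{x^2/2}=m(\log m)^{-3/8}$. By \eqref{mills},
\begin{equation}\label{xchoice}
m\bPhi(x)\lesssim(\log m)^{-1/8},\qquad m^2\bPhi(\sqrt2x)\gtrsim(\log m)^{1/4}.
\end{equation}
Thus $\max_i|G_i|\le x$ with high probability, and then $N(t)=0$ for $t\ge\sqrt2x$. For smaller $t$ we use the decomposition of \citet{Hoeffding},
\begin{equation}\label{hoeffding}
\mathbf 1_{(G_{ij}>t)}=P(G_{ij}>t\mid G_i)+P(G_{ij}>t\mid G_j)-\bPhi(t)+R_{ij}(t).
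\end{equation}

\emph{The conditional probabilities.}
Given $G_{ij}=y$, the variable $G_i$ is normal with mean $a_{ij}y$ and variance $a_{ji}^2$. By Bayes' formula,
\[
P(G_{ij}>t\mid G_i)=\int_t^\infty h_{ij}(y)\phi(y)\,dy,\qquad
h_{ij}(y):=\frac{\phi\bigl((G_i-a_{ij}y)/a_{ji}\bigr)}{a_{ji}\,\phi(G_i)},
\]
and $\bE h_{ij}(y)=1$. (\citet[Section 4.1]{Wei}, following \citet{Lei}, uses the same representation for factor models.) Let $\tilde h_{ij}=h_{ij}\mathbf 1_{(|G_i|\le x)}$. We work with the Hilbert norm $\|f\|^2=\int_{\mathbb R}\{f^2+(f')^2\}$, which satisfies $\sup_y|f(y)|\le\|f\|$. Since $1-\rho\le a_{ij}^2,a_{ji}^2\le\rho$, a change of variable gives $\|h_{ij}\|\lesssim1/\phi(G_i)$. Hence
\[
\bE\|\tilde h_{ij}\|^2\lesssim\int_{-x}^x\frac{dg}{\phi(g)}\lesssim\int_0^xe^{gx/2}\,dg\le\frac2x\,e^{x^2/2}=o(m).
\]
Group the terms below by their first index $i$. This gives $m$ independent centered blocks of at most $m$ terms each, so
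\[
\bE\Bigl\|\sum_{(i,j)\in\cD}(\tilde h_{ij}-\bE\tilde h_{ij})\Bigr\|^2\le m\cdot m^2\cdot o(m)=o(|\cD|^2).
\]
As $\bE\tilde h_{ij}(y)\le1$, and $\tilde h_{ij}=h_{ij}$ when $\max_i|G_i|\le x$, it follows that with high probability $\sum_{\cD}h_{ij}(y)\le(1+\epsilon)|\cD|$ for all $y$. Integrating against $\phi$ yields
\begin{equation}\label{linear}
\sum_{(i,j)\in\cD}P(G_{ij}>t\mid G_i)\le(1+\epsilon)|\cD|\bPhi(t)\quad\text{for all }t.
\end{equation}
The same argument, with $-G_j$ in the role of $G_i$ and $a_{ij},a_{ji}$ interchanged, gives \eqref{linear} for $P(G_{ij}>t\mid G_j)$.

\emph{The remainder.}
The variable $R_{ij}(t)$ has conditional mean zero given $G_i$, and also given $G_j$. So $R_{ij}(t)$ and $R_{kl}(t)$ are uncorrelated unless $\{i,j\}=\{k,l\}$. Moreover $\bE R_{ij}(t)^2\le\bPhi(t)$, because $R_{ij}(t)$ is an orthogonal projection of $\mathbf 1_{(G_{ij}>t)}$. Therefore $\bE\{\sum_{\cD}R_{ij}(t)\}^2\le2|\cD|\bPhi(t)$.

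Define $-\infty=t_0<t_1<\cdots$ by $\bPhi(t_l)=(1+\epsilon)^{-l}$. By Chebyshev's inequality, the probability that $\sum_{\cD}R_{ij}(t_l)>\epsilon|\cD|\bPhi(t_l)$ for some $t_l\le\sqrt2x$ is at most
\[
\sum_{l:\,t_l\le\sqrt2x}\frac{2}{\epsilon^2|\cD|\bPhi(t_l)}
\le\frac{2(1+\epsilon)}{\epsilon^3|\cD|\bPhi(\sqrt2x)},
\]
which tends to zero by \eqref{xchoice}. Together with \eqref{hoeffding} and \eqref{linear}, this shows that with high probability $N(t_l)\le(1+3\epsilon)|\cD|\bPhi(t_l)$ for all $t_l\le\sqrt2x$. Any $t<\sqrt2x$ lies in some interval $[t_l,t_{l+1})$, where $N(t)\le N(t_l)$ and $\bPhi(t_l)\le(1+\epsilon)\bPhi(t)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nosignal}]
Follow Section~\ref{sec:mainproof}, omitting Step 1. If $\hat k=0$, then $\mathrm{dFDP}=0$. Otherwise \eqref{that} gives $\alpha/m^2\le\bPhi(\hat t)\le\alpha/(2-2\eta)$, so $\delta\le\hat t\le2\sqrt{\log m}$ for large $m$, by \eqref{mills}. Assumption~\ref{A3} and \eqref{shift} both cover this range. Hence \eqref{count} still holds, and the proof ends as before with Lemma~\ref{lem:allt} in place of Lemma~\ref{lem:ULLN}.
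\end{proof}

\section{Technical lemmas}\label{app:technical}

In both statements, $C_b$ is a constant that depends only on $b$.

\begin{lemma}[Skorokhod embedding]\label{lem:skorokhod}
Let $\bE\xi=0$, $\bE\xi^2=1$ and $\bE|\xi|^{2b}<\infty$, where $b>1$. On some probability space there are a standard Brownian motion $B$ and i.i.d.\ nonnegative variables $\tau_1,\tau_2,\dots$ such that the increments
\[
B(\tau_1+\dots+\tau_k)-B(\tau_1+\dots+\tau_{k-1}),\qquad k\ge1,
\]
are independent copies of $\xi$, and such that $\bE\tau_1=1$ and $\bE\tau_1^b\le C_b\,\bE|\xi|^{2b}$.
\end{lemma}

See \citet{Skorokhod} and, for the moment bound with real $b$, \citet[Theorem A.1]{HH}.

\begin{lemma}[Marcinkiewicz-Zygmund inequality]\label{lem:MZ}
Let $\bar Y$ be the average of i.i.d.\ mean-zero variables $Y_1,\dots,Y_\ell$, and let $b>1$. Then
\[
\bE|\bar Y|^b\le C_b\,\ell^{-b}\,\bE\Bigl(\sum_{k=1}^\ell Y_k^2\Bigr)^{b/2}
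\le C_b\,\ell^{-\min(b-1,\,b/2)}\,\bE|Y_1|^b.
\]
\end{lemma}

The first inequality is due to \citet{MZ}. The second holds because $u\mapsto u^{b/2}$ is subadditive for $b\le2$ and convex for $b\ge2$.

\end{document}
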